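\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}
\title[Linear forms in free random variables]{Short proofs of the characterization theorems for linear forms in free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1=\sum a_jT_j$ and $L_2=\sum b_jT_j$ be linear forms in free, possibly unbounded, random variables. Chistyakov and G\"otze determined when $L_1$ and $L_2$ are free. We give a proof of their theorem that needs no functional equation. It rests on one observation: for free $X$ and $Y$ there is a bounded operator $E$ such that $XE$ and $Y(1-E)$ are bounded. This shows at once that every variable common to the two forms is bounded, and the rest is linear algebra. Combining the same observation with Landau's theorem on Mellin transforms, we also obtain a short proof of their characterization of semicircular measures by identically distributed linear forms.
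\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems characterize the normal law through a pair of linear forms in independent random variables. By the theorem of Darmois~\cite{Dar} and Skitovich~\cite{Sk}, if the forms are independent, then every variable occurring in both of them is normal. Linnik~\cite{Li} found the coefficients for which equality of the distributions of the two forms forces normality. Both subjects are treated in~\cite{KLR}.

In Voiculescu's free probability theory the role of the normal law is played by the semicircular law. Nica~\cite{Ni} characterized it by the preservation of freeness under rotations. Lehner~\cite{Leh} studied linear forms in variables having all moments. He showed by a Vandermonde argument that freeness of the forms leaves only finitely many nonzero free cumulants, and by an example that the variables need not be semicircular. Chistyakov and G\"otze~\cite{CG} solved the free versions of both classical problems without any moment assumption.

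The difficulty in both results of~\cite{CG} is to pass from unbounded to bounded variables. For the Darmois--Skitovich problem this is done there along classical lines. One derives a functional equation for the Voiculescu transforms, quotes from~\cite{KLR} that its continuous solutions are polynomials, shows that the coefficients are real, recovers the moments from the expansion of the transform, and deduces compactness of the support from the growth of the cumulants.

In this paper all these steps are replaced by a direct argument with operators. Spectral projections of free variables corresponding to their far tails are nearly orthogonal. A Neumann series then splits the identity as $E+(1-E)$ in such a way that $L_1E$ and $L_2(1-E)$ are bounded. A free summand of $L_1$ becomes bounded after multiplication by $E$, and a free summand of $L_2$ after multiplication by $1-E$. So a common summand is bounded. The argument has no commutative counterpart, since normal variables are unbounded.

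For Linnik's problem we keep the symmetrization and the Mellin transform used in~\cite{CG}, which go back to Linnik and to Zinger and Yanushkyavichyus~\cite{ZY}. The theory of active exponents, Mellin inversion, subordination functions, Krein's representation theorem and the classification of stable laws are no longer needed.

The norm estimate for free projections that we start from is well known; see~\cite{Au} for the exact angles between free projections. Kitagawa~\cite{Ki} has recently applied an estimate of this kind to spectral projections in order to bound the tails of a free sum from above. We are not aware of an earlier statement of the splitting, Lemma~\ref{split} below.

\section{Results}

Throughout, $(A,\tau)$ is a von Neumann algebra with a faithful normal tracial state. A \emph{random variable} is a selfadjoint operator $T$ affiliated with $A$, and $\mu_T$ is its distribution. Random variables are \emph{free} if the von Neumann algebras they generate are free. The free cumulants of a bounded $T$ are denoted by $\kappa_s(T)$.

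Let $T_1,\dots,T_n$ be free random variables, and put
\begin{equation}\label{forms}
L_1=a_1T_1+\dots+a_nT_n,\qquad L_2=b_1T_1+\dots+b_nT_n,
\end{equation}
where $a_j,b_j\in\mathbb R$. The main result is the following theorem of Chistyakov and G\"otze \cite[Theorem~2.1]{CG}.

\begin{theorem}\label{DS}
Suppose that $a_jb_j\neq0$ for $j\le m$, that $a_jb_j=0$ for $m<j\le n$, and that the ratios $b_j/a_j$, $j\le m$, are pairwise distinct. Then $L_1$ and $L_2$ are free if and only if the distributions of $T_1,\dots,T_m$ have compact support,
\begin{equation}\label{rel}
\sum_{j=1}^m a_j^lb_j^t\,\kappa_s(T_j)=0\qquad\text{whenever } l,t\ge1,\ l+t=s,
\end{equation}
for $s=2,\dots,m$, and $\kappa_s(T_j)=0$ for all $s\ge m+1$ and $j\le m$.
\end{theorem}

Nothing is assumed about $T_{m+1},\dots,T_n$, which may be unbounded. The sequences that occur as free cumulants in this theorem are described in \cite[Theorem~2.2]{CG}. That description is a separate result, which we neither use nor reprove.

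Now let $T_1,\dots,T_n$ have a common distribution $\mu$. Multiplying both forms by a constant, we may suppose that $|a_j|,|b_j|\le1$. For $z\in\mathbb C$ and $s\in\mathbb N$ put
\[
\Lambda_1(z)=\sum_j|a_j|^z-\sum_j|b_j|^z,\qquad
\Lambda_2(s)=\sum_ja_j^s-\sum_jb_j^s,
\]
where zero coefficients are omitted. A measure is \emph{non-degenerate} if it is not a point mass, and semicircular measures may have any mean and any positive variance. The second result is \cite[Theorem~2.6]{CG}.

\begin{theorem}\label{Lin}
Let $\Lambda_1\not\equiv0$. The following statements are equivalent.

$(\mathrm{I})$ The relation $L_1\stackrel{D}{=}L_2$ holds for some non-degenerate $\mu$, and every such $\mu$ is semicircular.

$(\mathrm{II})$ a) The only positive zero of $\Lambda_1$ is $2$, and it is simple; b) $\Lambda_2(s)\ne0$ for all odd $s\ge3$.
\end{theorem}

The existence clause in (I) excludes vacuous cases such as $L_1=T_1$, $L_2=T_1/2$.

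Theorem~\ref{DS} is proved in Sections~3 and~4. Sections~5 and~6 concern Theorem~\ref{Lin} only.

\section{An operator approach. Auxiliary results}

We use the following standard facts.

(F1) The closed densely defined operators affiliated with $A$ form a $*$-algebra, sums and products being understood as closures. Its bounded elements are those of $A$. A random variable is bounded if and only if its distribution has compact support. See~\cite{BV93}.

(F2) Disjoint groups of members of a free family generate free algebras. If one member of a free family is replaced by several free subalgebras of it, the family remains free. See \cite[\S2.5]{VDN}.

(F3) Free cumulants of bounded variables are multilinear and determine the distribution. Bounded variables are free if and only if their mixed cumulants vanish. Semicircular variables are those with $\kappa_2>0$ and $\kappa_s=0$ for $s\ge3$. See \cite[Lecture~11]{NS}.

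(F4) For free $X,Y$ one has $\mu_{X+Y}=\mu_X\boxplus\mu_Y$. The operation $\boxplus$ is commutative and associative, and $\mu\boxplus\rho=\nu\boxplus\rho$ implies $\mu=\nu$, because the Voiculescu transform is additive and determines the measure. See~\cite{BV93}.

The first lemma is known. We include its proof, which is the familiar sorting of words by their first letter (compare \cite{Po,Vo}).

\begin{lemma}\label{angle}
If $p,q\in A$ are free projections, then $\|pq\|\le\sqrt{\tau(p)}+\sqrt{\tau(q)}$.
\end{lemma}

\begin{proof}
Put $p^\circ=p-\tau(p)$ and $q^\circ=q-\tau(q)$. The von Neumann algebra generated by $p,q$ acts faithfully on its $L^2$-space by left multiplication. Let $V$ be the span of the alternating words in $p^\circ,q^\circ$ that begin with $q^\circ$. Let $W$ be the span of $1$ and the alternating words that begin with $p^\circ$. Then $V+W$ is dense, and freeness gives
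\[
\tau(\eta^*\xi)=\tau(\xi^*p^\circ\xi)=\tau(\eta^*q^\circ\eta)=0,\qquad \xi\in V,\ \eta\in W.
\]
Thus $V\perp W$, $\|p\xi\|_2^2=\tau(p)\|\xi\|_2^2$ and $\|q\eta\|_2^2=\tau(q)\|\eta\|_2^2$. If $P$ is the orthogonal projection onto the closure of $V$, it follows that
\[
\|pq\|\le\|pP\|+\|(1-P)q\|\le\sqrt{\tau(p)}+\sqrt{\tau(q)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{split}
Let $X$ and $Y$ be free random variables.

$(i)$ There is $E\in A$ such that $XE$ and $Y(1-E)$ are bounded.

$(ii)$ If $B\in A$ and $(X+Y)B$ is bounded, then $XB$ is bounded.
\end{lemma}

\begin{proof}
$(i)$ Choose $c$ so large that $p=\mathbf 1_{\{|X|>c\}}$ and $q=\mathbf 1_{\{|Y|>c\}}$ have traces less than $1/4$. By Lemma~\ref{angle}, $\|qp\|<1$, so $U=(1-qp)^{-1}$ exists in $A$. Since $1-qp=(1-p)+(1-q)p$, we may put
\[
E=(1-p)U,\qquad 1-E=(1-q)pU .
\]
The operators $X(1-p)$ and $Y(1-q)$ are bounded, and $(i)$ follows.

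$(ii)$ Taking adjoints in $(i)$, we see that $E^*X$ and $(1-E^*)Y$ are bounded. Hence so is each term on the right of
\[
XB=E^*XB+(1-E^*)(X+Y)B-(1-E^*)YB.\qedhere
\]
\end{proof}

For $B=1$, part $(ii)$ says that a free summand of a bounded variable is bounded. This case is proved in \cite[Lemma~3.10]{CG} by means of subordination.

\section{Proof of the free Darmois--Skitovich theorem}

\begin{proof}[Proof of Theorem~\ref{DS}]
Write $L_1=X_1+Y_1$ and $L_2=X_2+Y_2$, where $X_1,X_2$ consist of the terms of \eqref{forms} with $j\le m$. No $T_j$ occurs in both $Y_1$ and $Y_2$. By (F2), the three families $\{T_1,\dots,T_m\}$, $\{Y_1\}$, $\{Y_2\}$ are free.

\emph{Necessity.} Let $L_1$ and $L_2$ be free. By Lemma~\ref{split}$(i)$ there is $E\in A$ such that $L_1E$ and $L_2(1-E)$ are bounded. Fix $j\le m$. As $a_jT_j$ is free from $L_1-a_jT_j$ and $a_j\ne0$, Lemma~\ref{split}$(ii)$ shows that $T_jE$ is bounded. The same argument with $L_2$ shows that $T_j(1-E)$ is bounded. Therefore
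\[
T_j=T_jE+T_j(1-E)\quad\text{is bounded.}
\]

What remains is Lehner's computation \cite[proof of Theorem~3.8]{Leh}. For real $u,v$ put $\rho=\mu_{uY_1}\boxplus\mu_{vY_2}$. We compute the distribution of $uL_1+vL_2$ first from the freeness of the three families and then from the freeness of $L_1,L_2$:
\[
\mu_{uX_1+vX_2}\boxplus\rho=\mu_{uX_1}\boxplus\mu_{vX_2}\boxplus\rho .
\]
Cancelling $\rho$ and taking the $s$th cumulant, we obtain
\[
\sum_{j=1}^m(ua_j+vb_j)^s\kappa_s(T_j)=\sum_{j=1}^m(u^sa_j^s+v^sb_j^s)\kappa_s(T_j).
\]
Comparison of the coefficients of $u^lv^t$ gives \eqref{rel} for every $s\ge2$. If $s\ge m+1$, we may take $t=1,\dots,m$, so that
\[
\sum_{j=1}^m(b_j/a_j)^t\,a_j^s\kappa_s(T_j)=0,\qquad t=1,\dots,m .
\]
This is a Vandermonde system with distinct nonzero nodes. Hence $\kappa_s(T_j)=0$ for all $j\le m$.

\emph{Sufficiency.} The variables $T_1,\dots,T_m$ are bounded, and the assumptions imply \eqref{rel} for all $s\ge2$. By (F3), a mixed cumulant with $l$ entries $X_1$ and $t$ entries $X_2$, in any order, equals the left side of \eqref{rel}. So $X_1$ and $X_2$ are free. By (F2), the four variables $X_1,X_2,Y_1,Y_2$ are free, and hence so are $X_1+Y_1$ and $X_2+Y_2$.
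\end{proof}

\begin{remark}
The distinctness of the ratios $b_j/a_j$ was used only in the Vandermonde step. Without it, the proof shows that $L_1$ and $L_2$ are free if and only if $T_1,\dots,T_m$ are bounded and \eqref{rel} holds for all $s\ge2$.
\end{remark}

\section{Auxiliary results on the Voiculescu transform}

We recall some facts from~\cite{BV93}. For a probability measure $\mu$ and $z$ in the upper half-plane $\mathbb C^+$, put $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ and $F_\mu=1/G_\mu$. An analytic map $F:\mathbb C^+\to\mathbb C^+$ has the form $F_\mu$ if and only if $F(iy)/(iy)\to1$ as $y\to\infty$. In a truncated cone around the imaginary axis, $F_\mu$ has a right inverse $z+\phi_\mu(z)$ with $\phi_\mu(z)=o(z)$. The Voiculescu transform $\phi_\mu$ satisfies $\Im\phi_\mu\le0$, determines $\mu$, and is additive under $\boxplus$.

For small $t>0$ we set
\[
\psi_\mu(t)=it\,\phi_\mu(i/t),\qquad \psi_\mu(-t)=\overline{\psi_\mu(t)},\qquad\psi_\mu(0)=0 .
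\]
Then $\psi_\mu$ is continuous near $0$, has nonnegative real part, determines $\mu$, and is additive under $\boxplus$. For real $a$ one has $\psi_{\mu_{aT}}(t)=\psi_{\mu_T}(at)$. In particular, $\psi_\mu$ is real and even when $\mu$ is symmetric. Moreover, $L_1\stackrel{D}{=}L_2$ is equivalent to
\begin{equation}\label{feq}
\sum_j\psi_\mu(a_jt)=\sum_j\psi_\mu(b_jt)\qquad\text{for all small }t>0 .
\end{equation}
Semicircular measures and point masses have $\psi_\mu(t)=iat+\kappa t^2$, where $a$ is the mean and $\kappa$ the variance. We write $\sigma_\kappa$ for the centered semicircular measure of variance $\kappa$, and $\sigma_0=\delta_0$.

The next lemma is a quantitative form of the moment argument in \cite[Lemma~3.8]{CG}, which in turn follows Linnik.

\begin{lemma}\label{comp}
Let $\nu$ be a symmetric probability measure, let $\kappa\in\mathbb R$, and put $f(t)=\psi_\nu(t)-\kappa t^2$. Unless $\kappa\ge0$ and $\nu=\sigma_\kappa$, there are $c,N>0$ such that, for small $t>0$, the function $f$ has constant sign and $|f(t)|\ge ct^N$.
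\end{lemma}

\begin{proof}
If $\kappa<0$, then $f(t)\ge|\kappa|t^2$. Let $\kappa\ge0$ and $\nu\ne\sigma_\kappa$. Put
\[
g(y)=iG_\nu(iy)=\int\frac{y\,\nu(dx)}{y^2+x^2},\qquad g_0(y)=iG_{\sigma_\kappa}(iy).
\]
The measure $\sigma_\kappa$ is determined by its moments. So there is a least $k\ge1$ for which the moments of order $2k$ of $\nu$ and $\sigma_\kappa$ differ; that of $\nu$ may be infinite. Expand $y/(y^2+x^2)$ in a finite geometric series. The first $k$ terms contribute equally to $g$ and $g_0$, and by monotone convergence
\begin{equation}\label{mom}
(-1)^ky^{2k+1}\big(g(y)-g_0(y)\big)=\int\frac{x^{2k}y^2}{y^2+x^2}\,(\nu-\sigma_\kappa)(dx)
\longrightarrow\int x^{2k}(\nu-\sigma_\kappa)(dx)\ne0
\end{equation}
as $y\to\infty$, the limit $+\infty$ being allowed.

Now take $y=(1-\psi_\nu(t))/t$, so that $y\sim1/t$ as $t\to0+$. Since $iy=i/t+\phi_\nu(i/t)$, we have $g(y)=t$. The equation $1/G+\kappa G=z$ for $G=G_{\sigma_\kappa}$ gives the second of the equalities
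\[
\frac1t-\kappa t-\frac{f(t)}t=y=\frac1{g_0(y)}-\kappa g_0(y).
\]
Solving for $f$, we find
\[
f(t)=\big(g_0(y)-g(y)\big)\Big(\frac1{g_0(y)}+\kappa t\Big).
\]
The last factor is at least $y$, which exceeds $1$ for small $t$. The assertion now follows from \eqref{mom}, with $N=2k+1$.
\end{proof}

All the counterexamples we need come from the following lemma. Its proof uses the argument principle, as do the constructions in \cite{BV95} and \cite[Sections~6 and~7]{CG}. Put $D=\{z\in\mathbb C^+:|z|>1/2\}$.

\begin{lemma}\label{exist}
Let $h$ be analytic in a neighborhood of $\overline D$. Suppose that $h(z)=o(z)$ as $z\to\infty$ in $\overline D$ and that $\Im h(x)\le0$ for real $x$ with $|x|\ge1/2$. Then, for small $\varepsilon>0$, the function $1/z+\varepsilon h(z)$ is the Voiculescu transform of a probability measure.
\end{lemma}

\begin{proof}
Put $H(z)=z+1/z+\varepsilon h(z)$. On the arc $z=e^{i\theta}/2$, $0\le\theta\le\pi$, we have $\Im(z+1/z)=-\frac32\sin\theta$. On the same arc $\Im h\le C\sin\theta$ for some $C$, because $\Im h$ is smooth there and nonpositive at both ends. Hence $\Im H\le0$ on all of $\partial D$ if $\varepsilon$ is small.

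Fix $w\in\mathbb C^+$. On $\partial D$, both $H(z)-w$ and $z-i$ have negative imaginary part. On a large semicircle $|z|=R$, their ratio is close to $1$. So the ratio omits $(-\infty,0]$ on the boundary of $D\cap\{|z|<R\}$, and the two functions have equally many zeros in this domain. Thus $H-w$ has exactly one zero $F(w)$ in $D$, and it is simple.

The map $F:\mathbb C^+\to D$ is therefore analytic. Since $H$ is bounded on bounded subsets of $D$ and $H(z)\sim z$, we have $F(w)\sim w$ as $w\to\infty$. Hence $F=F_\mu$ for a probability measure $\mu$. By uniqueness of the zero, $F(H(z))=z$ in a truncated cone, that is, $\phi_\mu(z)=H(z)-z$.
\end{proof}

Finally, we recall Landau's theorem; it is \cite[Ch.~II, Theorem~5b]{Wi} after the substitution $t=e^{-x}$. Let $f$ be real, bounded and continuous on $(0,\delta]$, and of constant sign near $0$. If the integral $\int_0^\delta f(t)t^{-s-1}dt$ has a finite abscissa of convergence $s_0$, then the function it defines in $\Re s<s_0$ has no analytic continuation to a neighborhood of $s_0$.

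\section{Proof of the characterization of semicircular measures}

\begin{proof}[Proof of Theorem~\ref{Lin}]
\emph{Sufficiency.} Assume (II). Since $\Lambda_1(2)=0$, the measure $\sigma_1$ satisfies \eqref{feq}. Let $\mu$ be any non-degenerate solution. Let $T,T'$ be free with distribution $\mu$, and let $\nu$ be the distribution of $T-T'$. It is symmetric, and $\psi_\nu=2\Re\psi_\mu$. Taking real parts in \eqref{feq}, we get, for some $\delta>0$,
\begin{equation}\label{sym}
\sum_j\psi_\nu(|a_j|t)=\sum_j\psi_\nu(|b_j|t),\qquad0<t\le\delta .
\end{equation}
The function $M(s)=\int_0^\delta\psi_\nu(t)t^{-s-1}dt$ is analytic for $\Re s<0$. For such $s$ and $0<r\le1$,
\[
\int_0^\delta\psi_\nu(rt)t^{-s-1}dt=r^sM(s)-r^s\int_{r\delta}^\delta\psi_\nu(t)t^{-s-1}dt,
\]
and the last term is an entire function of $s$. By \eqref{sym}, $\Lambda_1M$ extends to an entire function, so $M$ extends meromorphically to $\mathbb C$.

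There is no pole at $0$, since $\psi_\nu(0+)=0$ implies $sM(s)\to0$ as $s\to0-$. By a), the only possible real pole of $M$ is a simple one at $2$. Put $\kappa=\lim_{s\to2}(2-s)M(s)\in\mathbb R$ and $f(t)=\psi_\nu(t)-\kappa t^2$. Then
\[
\int_0^\delta f(t)t^{-s-1}dt=M(s)-\frac{\kappa\,\delta^{2-s}}{2-s},\qquad\Re s<0,
\]
and the right side is analytic at every real point.

If $f$ had constant sign and satisfied $|f(t)|\ge ct^N$ near $0$, this integral would have its abscissa of convergence in $[0,N]$, contrary to Landau's theorem. By Lemma~\ref{comp}, therefore, $\nu=\sigma_\kappa$. Thus $T-T'$ is bounded, and by Lemma~\ref{split}$(ii)$ so is $T$.

We may now compare the cumulants of $L_1$ and $L_2$, which gives $\Lambda_2(s)\kappa_s(T)=0$ for all $s$. For even $s\ge4$ we have $\Lambda_2(s)=\Lambda_1(s)\ne0$ by a), and for odd $s\ge3$ we have $\Lambda_2(s)\ne0$ by b). Hence $\kappa_s(T)=0$ for $s\ge3$, and $\mu$ is semicircular.

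\emph{Necessity.} Assume (I). Some semicircular measure satisfies \eqref{feq}, so $\Lambda_1(2)=0$. If (II) fails, one of the following three cases occurs. In each of them we apply Lemma~\ref{exist}, using the principal branches of powers and of the logarithm.

1. $\Lambda_1(\gamma)=0$ for some positive $\gamma\ne2$. Choose $c=\pm1$ with $c\sin(\pi\gamma/2)\ge0$, and take $h(z)=-ic\,(z/i)^{1-\gamma}$. For real $x\neq0$ we have $\Im h(x)=-c|x|^{1-\gamma}\sin(\pi\gamma/2)\le0$. The resulting measure has
\[
\psi_\mu(t)=t^2+\varepsilon c|t|^\gamma .
\]

2. $\Lambda_1'(2)=0$. Take $h(z)=z^{-1}\log(z/i)$. Then $\Im h(x)=-\pi/(2|x|)<0$, and
\[
\psi_\mu(t)=t^2-\varepsilon t^2\log|t| .
\]

3. $\Lambda_2(s)=0$ for some odd $s\ge3$. Take $h(z)=z^{1-s}$. Then $\Im h(x)=0$, and
\[
\psi_\mu(t)=t^2-\varepsilon(-it)^s .
\]

Since $\Lambda_1(2)=0$, the difference of the two sides of \eqref{feq} equals, respectively,
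\[
\varepsilon c\,\Lambda_1(\gamma)t^\gamma,\qquad-\varepsilon\Lambda_1'(2)t^2,\qquad-\varepsilon\Lambda_2(s)(-it)^s ,
\]
and so it vanishes. In none of the cases does $\psi_\mu$ have the form $iat+\kappa t^2$ with real $a,\kappa$. Thus $\mu$ is a solution that is neither degenerate nor semicircular, which contradicts (I).
\end{proof}

\end{document}
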